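\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Cay}{Cay}

\title{Amenability and Farber sequences: a proof by smallest cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaiser proved that, for the Schreier graphs of a Farber sequence, property A and hyperfiniteness are both equivalent to amenability of the group. We give a short, self-contained proof. The substantial step, from property A to hyperfiniteness, is usually made by constructing a partition, either piece by piece or at random. We avoid the construction. A smallest set of edges that cuts a graph into small pieces has at most $|\partial U|$ edges meeting any small set $U$, and summing this inequality over level sets finishes the step. We also recover Kaiser's theorem on sofic approximations and property almost-A.
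\end{abstract}

Amenability of a group can be read off from the finite graphs that approximate it. For box spaces this was done in terms of property A by Guentner and Roe \cite{roe}, and in terms of hyperfiniteness by Elek \cite{elekcost}. Kaiser \cite{kaiser} extended both results to Farber sequences. We begin with the notation needed to state his theorem.

Graphs may have loops and multiple edges. Every edge is given an orientation and written $(x,y)$, but distances and connected components ignore the orientation. For a set $U$ of vertices, $\partial U$ is the set of edges with exactly one end in $U$. A \emph{graph sequence} $\G=\{G_n\}_{n\in\mathbb N}$ consists of finite connected graphs with a common degree bound $d$ and with $|V(G_n)|\to\infty$.

Let $\Gamma$ be a group with a finite generating set $S$, and let $N\le\Gamma$. The Schreier graph $\Sch(\Gamma,N,S)$ has the right cosets of $N$ as vertices, and one edge $(x,xs)$, labelled $s$, for each coset $x$ and each $s\in S$. The trivial subgroup gives the Cayley graph $\Cay(\Gamma,S)$. Taking boundaries in the Cayley graph, put
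\[ \iota(K)=\min\Big\{\frac{|\partial F|}{|F|} \;:\; F\subset\Gamma,\ 1\le|F|\le K\Big\}. \]
As in \cite{kaiser}, we use amenability in F\o lner's form: $\Gamma$ is amenable if and only if $\iota(K)\to0$ as $K\to\infty$.

Call a vertex of an $S$-labelled graph \emph{$r$-good} if the subgraph induced on its $r$-ball is isomorphic, as a rooted, oriented and labelled graph, to the $r$-ball around the identity in $\Cay(\Gamma,S)$. A labelled graph sequence is a \emph{sofic approximation} of $\Gamma$ if, for every $r$, the proportion of $r$-good vertices tends to $1$. A \emph{Farber sequence} is a sequence of finite index subgroups whose Schreier graphs form a sofic approximation. The subgroups need not be normal or nested. Property A and hyperfiniteness are recalled in Section~\ref{sec:cuts}. The main theorem of \cite{kaiser} is the following.

\begin{theorem}[Kaiser, {\cite[Theorem 5.3]{kaiser}}]\label{thm:main}
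Let $\G$ be the sequence of Schreier graphs of a Farber sequence in a finitely generated group $\Gamma$. These three conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable;
\item $\G$ has property A;
\item $\G$ is hyperfinite.
\end{enumerate}
\end{theorem}

The difficulty lies in $2\Rightarrow3$, which holds for every graph sequence. The earlier proofs that we know construct the required partition in one of two ways.

The first is by peeling. One extracts a small set with small boundary from the vectors given by property A, deletes it, transfers the vectors to the remaining graph with uniform bounds, and repeats. This is Kaiser's method. A streamlined form passes through uniform local amenability; see \cite{bnsww,elekula} and \cite[Section 2]{etstrong}.

The second is by a random coupling, and gives the shortest earlier proof that we know. Elek and Tim\'ar \cite[Lemma 2.2]{etborel} approximate the vectors by rational ones, encode these as finite sets, order the ground set at random, and group together the vertices whose sets have the same largest element. They then estimate the probability that a given edge is cut, which yields more than hyperfiniteness. Related rounding procedures appear in \cite{kt} and \cite[Section 2]{lovasz}.

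Our proof needs no passage to subgraphs, no iteration, no rational approximation and no coupling. We take a smallest cut and bound its size by a single exchange (Lemma~\ref{lem:cut}). The exchange is a form of the expansion move of Boykov, Veksler and Zabih \cite{bvz} for labelling problems in computer vision, which Komodakis and Tziritas \cite{komodakis} related to fractional labellings. Integration over level sets is the usual co-area argument. What we contribute is the observation that these two devices alone prove $2\Rightarrow3$.

The other two implications are proved in Section~\ref{sec:farber}. There we follow the standard arguments, as found in \cite[Lemma 5.1 and Theorem 5.2]{kaiser} and \cite[Proposition 4.1]{elekszabo}, and give them in full. We end with the version of Theorem~\ref{thm:main} for arbitrary sofic approximations.

\section{Property A forces smallest cuts to be sparse}\label{sec:cuts}

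A \emph{$K$-cut} of a finite graph $G$ is a set $C$ of edges such that every component of $G-C$ has at most $K$ vertices. The set of all edges is a $K$-cut for every $K\ge1$. Following \cite{lovasz}, we write $\sep_K(G)$ for the minimum of $|C|/|V(G)|$ over all $K$-cuts $C$.

\begin{definition}\label{def:hyp}
A graph sequence $\G$ is hyperfinite if for every $\epsilon>0$ there is a $K$ such that $\limsup_n\sep_K(G_n)\le\epsilon$.
\end{definition}

\begin{definition}\label{def:A}
A graph sequence $\G$ has property A if for every $\epsilon>0$ there are an integer $R$ and unit vectors $\xi_x\in\ell^1(V(G_n))$, one for each $n$ and each $x\in V(G_n)$, such that $\xi_x$ is supported within distance $R$ of $x$, and $\|\xi_x-\xi_y\|_1<\epsilon$ for every edge $(x,y)$.
\end{definition}

The usual variants of these definitions make no difference here; see Remark~\ref{rem:variants}.

\begin{lemma}\label{lem:cut}
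Let $G=(V,E)$ be a finite graph, and let $\xi_x\in\ell^1(V)$, $x\in V$, be unit vectors. Suppose that for each $z\in V$ there are at most $K$ vertices $x$ with $\xi_x(z)\ne0$. Then a $K$-cut $C$ with the fewest edges satisfies
\[ |C|\le\sum_{(x,y)\in E}\|\xi_x-\xi_y\|_1 . \]
\end{lemma}

\begin{proof}
Let $U\subset V$ with $|U|\le K$. Remove from $C$ all edges with an end in $U$, and then add $\partial U$. The result is again a $K$-cut, because each component now lies either inside $U$ or inside a component of $G-C$. Since $C$ is smallest, we removed at most $|\partial U|$ edges. In particular
\begin{equation}\label{eq:exchange}
\sum_{(x,y)\in C}\one_U(x)\;\le\;|\partial U|\;=\sum_{(x,y)\in E}|\one_U(x)-\one_U(y)| .
\end{equation}
For $z\in V$ and $t>0$, this applies to $U=\{x:|\xi_x(z)|>t\}$. Integrate over $t$, using $\int_0^\infty\one_{a>t}\,dt=a$ and $\int_0^\infty|\one_{a>t}-\one_{b>t}|\,dt=|a-b|$ for $a,b\ge0$. We get
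\[ \sum_{(x,y)\in C}|\xi_x(z)|\;\le\sum_{(x,y)\in E}\big|\,|\xi_x(z)|-|\xi_y(z)|\,\big|\;\le\sum_{(x,y)\in E}|\xi_x(z)-\xi_y(z)| . \]
Now sum over $z$. The left side becomes $|C|$, since each $\xi_x$ has norm $1$.
\end{proof}

\begin{theorem}\label{thm:Ahyp}
Every graph sequence with property A is hyperfinite.
\end{theorem}

\begin{proof}
Given $\epsilon>0$, take $R$ and $\xi$ from Definition~\ref{def:A} for $\epsilon/d$. If $\xi_x(z)\ne0$, then $x$ lies in the $R$-ball around $z$, which has at most $K=(d+1)^R$ vertices. As $|E(G_n)|\le d\,|V(G_n)|$, Lemma~\ref{lem:cut} gives $\sep_K(G_n)\le\epsilon$ for every $n$.
\end{proof}

\section{Kaiser's theorem for Farber sequences}\label{sec:farber}

It remains to carry F\o lner sets from the group to the graphs, and back.

\begin{lemma}\label{lem:down}
If $\Gamma$ is amenable, then every sequence of finite Schreier graphs of $\Gamma$ with respect to $S$ has property A.
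\end{lemma}

\begin{proof}
Choose a finite set $F\subset\Gamma$ with $|\partial F|<\epsilon|F|$, and let $R$ bound the word lengths of its elements. For a coset $x$ put
\begin{equation}\label{eq:xi}
\xi_x=\frac1{|F|}\sum_{g\in F}\delta_{xg^{-1}} .
\end{equation}
This is a probability vector supported within distance $R$ of $x$. For $s\in S$, the vector $\xi_{xs}$ is given by the same sum with $g$ ranging over $Fs^{-1}$. Hence
\begin{equation}\label{eq:var}
\|\xi_x-\xi_{xs}\|_1\le\frac{|F\triangle Fs^{-1}|}{|F|} .
\end{equation}
The numerator counts the edges $(g,gs)$ with label $s$ in $\partial F$, so the right side is less than $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:up}
If $\G$ is a sofic approximation of $\Gamma$, then $\iota(K)\le2\liminf_n\sep_K(G_n)$ for every $K$. In particular, if $\G$ is hyperfinite, then $\Gamma$ is amenable.
\end{lemma}

\begin{proof}
Let $C$ be a $K$-cut of $G_n$, and let $U$ be a component of $G_n-C$ containing a $K$-good vertex $x$. Then $U$ lies within distance $K-1$ of $x$, and the isomorphism of $K$-balls takes $U$ to a set $F\subset\Gamma$ within distance $K-1$ of the identity. The two $K$-balls contain all of $\partial U$ and $\partial F$ respectively, so $|\partial U|=|\partial F|\ge\iota(K)|U|$. Each such $\partial U$ is contained in $C$, and an edge lies in at most two of them. Summing over these components gives
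\[ 2|C|\ge\iota(K)\cdot\big|\{x\in V(G_n): x\text{ is $K$-good}\}\big| . \]
Divide by $|V(G_n)|$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:down} gives $1\Rightarrow2$, Theorem~\ref{thm:Ahyp} gives $2\Rightarrow3$, and Lemma~\ref{lem:up} gives $3\Rightarrow1$.
\end{proof}

\begin{remark}\label{rem:variants}
Theorem~\ref{thm:Ahyp} bounds $\sep_K(G_n)$ for every $n$, while Lemma~\ref{lem:up} uses only the lower limit. So Theorem~\ref{thm:main} also holds with $\sup$ or $\liminf$ in Definition~\ref{def:hyp}. If the densities of the cuts are required to converge, take $\epsilon<1$ and enlarge each cut to exactly $\lfloor\epsilon|V(G_n)|\rfloor$ edges.

In Definition~\ref{def:A} one may also take balls in the coarse disjoint union of the $G_n$. For a given $R$ this affects only finitely many graphs. On those we can replace $\xi_x$ by the uniform distribution on $V(G_n)$ and enlarge $R$.
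\end{remark}

\begin{remark}
The proof determines $\sep_K$ along a Farber sequence up to a factor $2$:
\[ \tfrac12\,\iota(K)\le\liminf_n\sep_K(G_n)\le\sup_n\sep_K(G_n)\le\iota(K)\qquad\text{for every }K. \]
For the last inequality, use \eqref{eq:xi} with a set $F$ that attains $\iota(K)$. Then $\xi_x(z)\ne0$ only for $x\in zF$, so Lemma~\ref{lem:cut} applies with the same $K$. The right side of \eqref{eq:var}, summed over $s\in S$, equals $\iota(K)$.
\end{remark}

For arbitrary sofic approximations the implication $1\Rightarrow2$ fails, since one can attach expanders of negligible size \cite[Section 5]{kaiser}. Kaiser restores the equivalence by weakening property A. This is not needed for Theorem~\ref{thm:main}, but it follows from the same arguments.

\begin{definition}
A graph sequence $\G$ has property almost-A if there are sets $W_n\subset V(G_n)$ with $|W_n|/|V(G_n)|\to0$ such that the graphs $G_n'=G_n-W_n$, which may be disconnected, satisfy Definition~\ref{def:A} for their own path metrics.
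\end{definition}

\begin{theorem}[Kaiser, {\cite[Theorem 5.6]{kaiser}}]
For a sofic approximation $\G$ of a finitely generated group $\Gamma$, these three conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable;
\item $\G$ has property almost-A;
\item $\G$ is hyperfinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:up} gives $3\Rightarrow1$. For $2\Rightarrow3$, note that the proof of Theorem~\ref{thm:Ahyp} does not use connectedness, so it applies to the $G_n'$. A $K$-cut of $G_n'$, together with the at most $d\,|W_n|$ edges that meet $W_n$, is a $K$-cut of $G_n$.

For $1\Rightarrow2$, let $W_n$ be the set of vertices that are not $r_n$-good, where $r_n\to\infty$ so slowly that $|W_n|/|V(G_n)|\to0$. Given $\epsilon$, choose $F$ and $R$ as in Lemma~\ref{lem:down}. The finitely many $n$ with $r_n\le R$ are handled by uniform distributions on the components of $G_n'$, so assume $r_n>R$.

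For $x\in V(G_n')$ and $g\in\Gamma$ of length at most $R+1$, every word of length at most $R+1$ that represents $g$ is spelled by a unique path in $G_n$ starting at $x$. The endpoint depends only on $x$ and $g$; call it $xg$. If $(x,y)$ is an edge of $G_n'$ labelled $s$, then $yg^{-1}=x(sg^{-1})$ for all $g\in F$. Thus \eqref{eq:xi} defines probability vectors $\xi_x\in\ell^1(V(G_n))$, and $\|\xi_x-\xi_y\|_1<\epsilon$ on the edges of $G_n'$, exactly as in \eqref{eq:var}.

We move their mass into $G_n'$ by a device from \cite[Section 4]{kaiser}. For $z\in V(G_n)$, the set $U_z=\{x\in V(G_n'):\xi_x(z)\ne0\}$ has at most $K=(d+1)^R$ elements. Choose one vertex in each component of the subgraph induced on $U_z$. For $x\in U_z$, let $p(x,z)$ be the vertex chosen in the component of $x$. Then
\[ \eta_x=\sum_{z\,:\,x\in U_z}\xi_x(z)\,\delta_{p(x,z)} \]
is a probability vector supported within distance $K$ of $x$ in $G_n'$. If $x$ and $y$ are adjacent, then $p(x,z)=p(y,z)$ whenever both are defined. Comparing the sums term by term gives $\|\eta_x-\eta_y\|_1\le\|\xi_x-\xi_y\|_1<\epsilon$.
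\end{proof}

\begin{thebibliography}{99}

\bibitem{bvz} Y. Boykov, O. Veksler and R. Zabih. Fast approximate energy minimization via graph cuts. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 23 (2001), 1222--1239.

\bibitem{bnsww} J. Brodzki, G. A. Niblo, J. \v{S}pakula, R. Willett and N. Wright. Uniform local amenability. \emph{J. Noncommut. Geom.} 7 (2013).

\bibitem{elekcost} G. Elek. The combinatorial cost. \emph{Enseign. Math.} 53 (2007).

\bibitem{elekula} G. Elek. Uniform local amenability implies Property A. arXiv:1912.00806.

\bibitem{elekszabo} G. Elek and E. Szab\'o. Sofic representations of amenable groups. arXiv:1010.3424.

\bibitem{etstrong} G. Elek and \'A. Tim\'ar. Strong almost finiteness. arXiv:2308.14554.

\bibitem{etborel} G. Elek and \'A. Tim\'ar. Uniform Borel amenability. arXiv:2408.12565.

\bibitem{kaiser} T. Kaiser. Combinatorial cost: a coarse setting. arXiv:1711.00413.

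\bibitem{kt} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49 (2002).

\bibitem{komodakis} N. Komodakis and G. Tziritas. A new framework for approximate labeling via graph cuts. \emph{Proc. IEEE International Conference on Computer Vision}, 2005.

\bibitem{lovasz} L. Lov\'asz. Hyperfinite graphings and combinatorial optimization. arXiv:1709.03179.

\bibitem{roe} J. Roe. \emph{Lectures on Coarse Geometry}. University Lecture Series 31, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
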